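\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathsf E}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\nub}{\mathrm{nub}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tdlc}{t.d.l.c.\ }

\title[A multiplicative ergodic theorem for t.d.l.c. groups]{A multiplicative ergodic theorem for\\ totally disconnected locally compact groups}
\author{Claude}
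\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of the Oseledets theorem for stationary sequences of automorphisms of an arbitrary second countable totally disconnected locally compact group. The exponential rate at which the sequence displaces a compact open subgroup is realized on a canonical subgroup, the closure of a contraction group. The topological entropy of the sequence is the sum of this rate and of the entropy of a random nub.

For a random walk on a non-discrete compactly generated simple group we deduce a criterion of Furstenberg type: the rate is positive if and only if, with positive probability, a non-trivial element fixes the whole trajectory. We also show that a Kazhdan group of automorphisms either preserves a compact open subgroup or has non-compact contraction groups along almost every random walk.
\end{abstract}

\subjclass[2020]{22D05, 37H15, 37B40, 22D45, 60B15}
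\keywords{Totally disconnected locally compact group, multiplicative ergodic theorem, scale, contraction group, topological entropy, property (T)}

\maketitle

\section{Introduction}

Let $\phi$ be a topological automorphism of a totally disconnected locally compact (t.d.l.c.) group $G$, and let $\B(G)$ be the set of compact open subgroups of $G$. The expansion produced by $\phi$ is measured by two invariants, the scale $s(\phi)$ of Willis \cite{Willis} and the topological entropy $h_{top}(\phi)$. Three results describe them. M\"oller \cite{Moller} showed that
$$\log s(\phi)=\lim_{n\to\infty}\frac1n\log[\phi^nU:\phi^nU\cap U]\qquad\text{for every }U\in\B(G)\,.$$
Baumgartner and Willis \cite{BW} located this expansion inside $G$: the scale is the factor by which $\phi$ multiplies the Haar measure of the closure of the contraction group of $\phi^{-1}$. Finally, Giordano Bruno and Virili \cite{GV}, continuing \cite{BDG,AGB}, proved that
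\begin{equation}\label{GVformula}
h_{top}(\phi)=\log s(\phi)+h_{top}(\phi\restriction_{\nub(\phi)})\,,
\end{equation}
and that $h_{top}(\phi)=\log s(\phi)$ precisely when the nub of $\phi$ is trivial.

\medskip
These results concern the powers of one automorphism, and they say little about a group of automorphisms. There are compactly generated \tdlc groups in which every element has scale $1$ but no compact open subgroup is normal \cite{BM}. For the class $\mathcal S$ of non-discrete compactly generated topologically simple \tdlc groups, it is a well-known problem whether there must be even one element with a non-trivial contraction group (see \cite{CRW} and \cite[Section 5]{CM}).

For linear groups, the standard way to produce expansion from a whole group is to multiply its elements along a stationary sequence and to apply the theorem of Oseledets \cite{Oseledets}, which holds over every local field \cite{Raghunathan}. A general \tdlc group has no linear structure, and this leads to the following question.

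\begin{question}\label{Q}
Suppose that a stationary sequence of automorphisms of a \tdlc group $G$ displaces the compact open subgroups at an exponential rate. Does it contract a subgroup of $G$ which accounts for this rate? How is the rate related to the topological entropy?
\end{question}

We answer both parts with no structural assumption on $G$. Let $T$ be an invertible ergodic transformation of a standard probability space $(Y,m)$. An \emph{integrable cocycle} is a Borel family $\phi=(\phi_y)_{y\in Y}$ in $\Aut(G)$ such that
$$\int_Y\big(\log[U:U\cap\phi_y^{-1}U]+\log[U:U\cap\phi_yU]\big)\,dm(y)<\infty$$
for some, and hence for every, $U\in\B(G)$. For $n\geq1$ put $\phi^n_y=\phi_{T^{n-1}y}\circ\dots\circ\phi_y$ and $\phi_y^{-n}=(\phi^n_{T^{-n}y})^{-1}$, and let $\phi^0_y$ be the identity. Write $U_y(n)=(\phi_y^n)^{-1}U$ for $n\in\Z$. By Kingman's theorem \cite{Kingman}, the limits
\begin{gather*}
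\lambda(\phi)=\lim_{n\to\infty}\frac1n\log[U:U\cap U_y(n)]\,,\\
H_{top}(\phi,U)=\lim_{n\to\infty}\frac1n\log[U:U\cap U_y(1)\cap\dots\cap U_y(n)]
\end{gather*}
exist and are constant almost everywhere. The first does not depend on $U$; we call it the \emph{exponent} of $\phi$. The \emph{topological entropy} is $h_{top}(\phi)=\sup_UH_{top}(\phi,U)$. When $Y$ is a point, these are $\log s(\phi)$ and the usual entropy. For a linear cocycle over a non-Archimedean local field, $\lambda(\phi)$ is the sum of the positive Lyapunov exponents. Define
$$\con^{\pm}_y=\{x\in G:\phi_y^{\pm n}x\to1\text{ as }n\to+\infty\}\,,\qquad L_y=\overline{\con^-_y}\,.$$

Our main theorem states that $L_y$ carries all the expansion of the cocycle and none of its contraction.

\begin{theorem}\label{MET}
Let $G$ be a second countable \tdlc group and $\phi$ an integrable cocycle. For almost every $y$ and every $U\in\B(G)$, the following hold as $n\to+\infty$:
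\begin{enumerate}[\rm (1)]
\item $\frac1n\log[L_y\cap U:L_y\cap U\cap U_y(n)]\to\lambda(\phi)$;
\item $\frac1n\log[L_y\cap U_y(n):L_y\cap U\cap U_y(n)]\to0$;
\item if each $L_z$ has the Haar measure giving mass $1$ to $L_z\cap U$, then $\phi_y^n:L_y\to L_{T^ny}$ multiplies measures by $e^{n\lambda(\phi)+o(n)}$;
\item the subset $(L_y\cap U)(U\cap U_y(n))$ of $G$ has Haar measure $e^{-o(n)}$.
\end{enumerate}
Moreover, $L_y$ is locally elliptic. If $\lambda(\phi)>0$, it is neither compact nor discrete.
\end{theorem}

For the second part of Question \ref{Q}, let $\nub_y=\overline{L_y\cap\con^+_y}$. For a single automorphism this is the nub of Willis \cite{Willis_nub}. The cocycle restricts to the family $(\nub_y)$, and \eqref{GVformula} extends as follows.

\begin{theorem}\label{Pesin}
In the setting of Theorem \ref{MET},
$$h_{top}(\phi)=\lambda(\phi)+h_{top}(\phi\restriction_{\nub})\,.$$
Furthermore:
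\begin{enumerate}[\rm (1)]
\item $h_{top}(\phi)=0$ if and only if $\con^-_y=\{1\}$ almost everywhere;
\item $h_{top}(\phi)=\lambda(\phi)$ if and only if $\nub_y=\{1\}$ almost everywhere;
\item $\lambda(\phi)=0$ if and only if $L_y=\nub_y$ almost everywhere.
\end{enumerate}
\end{theorem}

We apply these theorems to random walks. Let a second countable locally compact group $\Gamma$ act continuously on $G$ by automorphisms. Call a probability measure $\mu$ on $\Gamma$ \emph{admissible} if its support generates a dense subsemigroup and $\gamma\mapsto\log[U:U\cap\gamma^{\pm1}U]$ are $\mu$-integrable. Independent increments with law $\mu$ define an integrable cocycle (see \S\ref{walks}), whose exponent and entropy we denote by $\lambda(\mu)$ and $h_{top}(\mu)$. If $X_n$ is the right random walk, then almost surely $[X_nU:X_nU\cap U]=e^{n\lambda(\mu)+o(n)}$.

\begin{theorem}\label{Furst}
Assume that $G$ has no non-trivial closed $\Gamma$-invariant locally elliptic subgroup. Let $\mu$ be admissible and $U\in\B(G)$. The following are equivalent:
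\begin{enumerate}[\rm (1)]
\item $\lambda(\mu)>0$;
\item $h_{top}(\mu)>0$;
\item almost surely, $X_n^{-1}x\to1$ for some $x\in G\setminus\{1\}$;
\item with positive probability, $\bigcap_{n\geq0}X_nU\neq\{1\}$.
\end{enumerate}
\end{theorem}

The hypothesis holds for every $G\in\mathcal S$ acting on itself by conjugation. In that case (4) says that a non-trivial element fixes the whole trajectory of the walk in $G/U$. So a single such element forces the suborbits along almost every trajectory to grow exponentially.

\begin{theorem}\label{Kazhdan}
Assume that $\Gamma$ has property {\rm(T)} and preserves no compact open subgroup of $G$. Then $\lambda(\mu)>0$ for every admissible $\mu$ which is absolutely continuous with respect to the Haar measure of $\Gamma$. Consequently, the subgroup $\{x\in G:X_n^{-1}x\to1\}$ almost surely has non-compact and non-discrete closure.
\end{theorem}

\begin{corollary}\label{simpleT}
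Let $G\in\mathcal S$ have property {\rm(T)}. Along almost every trajectory of an absolutely continuous admissible random walk on $G$, the entropy is positive and the contraction group is non-trivial. In particular, $G$ has a proper closed subgroup which is neither compact nor discrete.
\end{corollary}

We do not settle the problem on $\mathcal S$ mentioned above. Our contraction groups belong to sequences and not to single elements, and without property (T) we do not know whether the conditions of Theorem \ref{Furst} hold for every group in $\mathcal S$.

\medskip
The proofs in \cite{BW,GV} use tidy subgroups, which have no counterpart for cocycles (see Remark \ref{notidy}). We work instead with averages of logarithms of indices, which obey the rules of conditional entropy. The starting point is a version for cocycles of the Limit Free Formula of \cite{AGB,GV}. Lemma \ref{Pinsker} transposes to subgroups the classical proof of Pinsker's formula (see \cite{Parry}). Since indices are integers, an asymptotic equality of entropies becomes an exact factorization of subgroups.

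The use of the independence of past and future in Theorem \ref{Furst} goes back to Furstenberg \cite{Furstenberg} and Ledrappier \cite{Ledrappier}. Deducing a positive exponent from a spectral gap is also a classical idea \cite{Virtser,Zimmer}; what is new in Theorem \ref{Kazhdan} is the contraction group. Other extensions of the Oseledets theorem include \cite{KL}, which in our setting gives a horofunction on $\B(G)$ but no subgroup of $G$, and \cite{BHL}, which treats finite von Neumann algebras.

Section \ref{bg} sets up the calculus of indices. Theorem \ref{MET} is proved in Section \ref{main}, Theorem \ref{Pesin} in Section \ref{vs}, and the results on random walks in Section \ref{rw}.

\subsection*{Conventions and notation}

Throughout, $G$ is a second countable \tdlc group, so $\B(G)$ is a countable base of neighborhoods of $1$. The measure $m$ is completed, and we discard invariant null sets without comment. A locally compact group is \emph{locally elliptic} if each compact subset lies in a compact subgroup. We write $\vol$ for a left Haar measure, and $\gamma x$ for the image of $x\in G$ under an automorphism $\gamma$.

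\section{Background and preliminary results}\label{bg}

\subsection{Indices of subgroups}

For subgroups $A$ and $B$ of $G$, let
$$\iota(A,B)=\log[A:A\cap B]\,.$$
This is the logarithm of the number of left cosets of $B$ that meet $A$. It is finite if $A$ is compact and $B$ is open.

\begin{lemma}\label{index}
Let $A,A',B,B',C$ be subgroups of $G$. Then:
\begin{enumerate}[\rm (1)]
\item $\iota(A,B\cap C)=\iota(A,B)+\iota(A\cap B,C)$;
\item $\iota(A',B')\leq\iota(A,B)$ if $A'\leq A$ and $B\leq B'$;
\item $\iota(A,C)\leq\iota(A,B)+\iota(B,C)$;
\item if $A'\leq A$ and $\iota(A,B)<\infty$, then $\iota(A',B)=\iota(A,B)$ if and only if $A=A'(A\cap B)$;
\item if $B$ is open and $(A_k)$ is a decreasing sequence of compact subgroups, then $\iota(A_k,B)=\iota(\bigcap_jA_j,B)$ for all large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is the multiplicativity of the index, (2) and (4) follow by counting cosets, and (3) follows from (1) and (2). For (5), only finitely many cosets of $B$ meet $A_1$. They are closed, so a coset meeting every $A_k$ meets the intersection.
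\end{proof}

\begin{lemma}\label{elliptic}
Let $D$ be a subgroup of $G$ each of whose finite subsets lies in a compact subgroup of $G$. Then $\overline D$ is locally elliptic.
\end{lemma}
\begin{proof}
Fix $V\in\B(\overline D)$. Any compact subset of $\overline D$ lies in a compact symmetric set $S\subseteq\overline D$ with $1\in S=VSV$. By density, $S=FV$ for some finite $F\subseteq D$. Since $VS=S$, induction gives $S^k=F^kV$. So the open subgroup of $\overline D$ generated by $S$ lies in the compact set $\overline{\langle F\rangle}V$.
\end{proof}

\subsection{Cocycles and cotrajectories}

Fix an integrable cocycle $\phi$. For $U\in\B(G)$ and integers $a\leq b$, write
$$U_y[a,b]=\bigcap_{a\leq n\leq b}U_y(n)\,,\qquad U_y(\leq a)=\bigcap_{n\leq a}U_y(n)\,,\qquad U_y(\geq a)=\bigcap_{n\geq a}U_y(n)\,.$$
We often omit $y$. The cocycle identity gives
\begin{equation}\label{shift}
\phi_y^k\,U_y(n+k)=U_{T^ky}(n)\qquad(n,k\in\Z)\,.
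\end{equation}
Note also that
\begin{equation}\label{conformula}
\con^-=\bigcap_{U\in\B(G)}\ \bigcup_{a\leq0}U(\leq a)\,,
\end{equation}
where each union is an increasing union of compact subgroups.

\begin{definition}
An \emph{invariant family} is a family $K=(K_y)$ of closed subgroups of $G$ such that $\phi_yK_y=K_{Ty}$, and such that $\{y:K_y\cap O\neq\emptyset\}$ is measurable for every open $O\subseteq G$. For such a family, put
$$K^u_y=\overline{K_y\cap\con_y^-}\,,\qquad K^s_y=\overline{K_y\cap\con^+_y}\,.$$
\end{definition}

An invariant family is a measurable map to the Chabauty space of closed subgroups of $G$, so it has a Borel graph outside a null set. By \eqref{conformula} the groups $\con^\pm_y$ also have Borel graphs. Since projections of Borel sets are measurable, $K^u$ and $K^s$ are invariant families, and all the indices below are measurable functions of $y$. With this notation, $L=G^u$ and $\nub=L^s$.

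The \emph{inverse cocycle} is $y\mapsto(\phi_{T^{-1}y})^{-1}$, over $T^{-1}$. It is integrable and has the same invariant families. Passing to it exchanges $U(n)$ with $U(-n)$, and $K^u$ with $K^s$.

\begin{remark}\label{notidy}
If an automorphism and its inverse have scale $1$, then its tidy subgroups are invariant. This has no analogue for cocycles. Let $G=\Q_p$, and multiply by $p$ or $p^{-1}$ according to independent tosses of a fair coin. The cocycle and its inverse have exponent $0$. But there is no invariant family of compact open subgroups, since the distributions of the simple random walk on $\Z$ are not tight.
\end{remark}

\subsection{Mean indices}

By a \emph{cotrajectory} we mean the intersection of a non-empty collection, independent of $y$, of subgroups $V_y(n)$ with $V\in\B(G)$ and $n\in\Z$. It is \emph{finite} if the collection is finite. Given an invariant family $K$, a cotrajectory $A$ and a finite cotrajectory $B$, let
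$$\E_K(B\mid A)=\int_Y\iota(K_y\cap A_y,B_y)\,dm(y)\,.$$
We drop $K$ when it is clear from the context.

\begin{lemma}\label{rules}
The numbers $\E(B\mid A)$ are finite, and:
\begin{enumerate}[\rm (1)]
\item $\E(B\cap B'\mid A)=\E(B\mid A)+\E(B'\mid A\cap B)$;
\item $\E(B\mid A')\leq\E(B\mid A)$ if $A'\leq A$;
\item $\E(B\mid A)$ does not change if the same integer is added to all the times occurring in $A$ and $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{index}(1--3), the integrand is bounded by a constant plus a finite sum of functions $\iota(U(n),U(n\pm1))$. These are integrable by \eqref{shift} and the hypothesis on $\phi$. Items (1) and (2) come from Lemma \ref{index}(1,2), and (3) from \eqref{shift} and the invariance of $K$ and $m$.
\end{proof}

\section{Contraction groups of cocycles}\label{main}

In this section $K$ is an invariant family.

\subsection{Exponents and entropy}

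By Lemma \ref{index}(1--3) and \eqref{shift}, each of the sequences of functions
$$\iota(K\cap U(0),U(n))\,,\qquad\iota(K\cap U(n),U(0))\,,\qquad\iota(K\cap U(0),U[1,n])$$
is subadditive over $T$. After division by $n$, Kingman's theorem shows that they converge almost everywhere to the respective constants
\begin{gather*}
\lambda^+(K)=\lim_{n\to\infty}\frac{\E(U(n)\mid U(0))}n\,,\qquad\lambda^-(K)=\lim_{n\to\infty}\frac{\E(U(0)\mid U(n))}n\,,\\
H^+(K,U)=\lim_{n\to\infty}\frac{\E(U[1,n]\mid U(0))}n\,.
\end{gather*}
By Lemma \ref{index}(3), $\lambda^\pm(K)$ do not depend on $U$. We have $\lambda(\phi)=\lambda^+(G)$ and $H_{top}(\phi,U)=H^+(G,U)$, and we set $h_{top}(\phi\restriction_K)=\sup_UH^+(K,U)$.

Passing to the inverse cocycle exchanges $\lambda^+(K)$ and $\lambda^-(K)$, and replaces $H^+(K,U)$ with
$$H^-(K,U)=\lim_{n\to\infty}\frac{\E(U[0,n-1]\mid U(n))}n\,.$$

\begin{lemma}\label{balance}
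For every $U\in\B(G)$, we have $H^+(K,U)-H^-(K,U)=\lambda^+(K)-\lambda^-(K)$.
\end{lemma}
\begin{proof}
Let $\vol$ be a Haar measure on $K_y$. If $D$ is a compact open subgroup of $K_y$ contained in $U(0)\cap U(n)$, then
\begin{equation}\label{jac}
\log\frac{\vol(K\cap U(0))}{\vol(K\cap U(n))}=\iota(K\cap U(0),D)-\iota(K\cap U(n),D)\,.
\end{equation}
Compare the choices $D=K\cap U(0)\cap U(n)$ and $D=K\cap U[0,n]$, integrate, and divide by $n$.
\end{proof}

\subsection{The Limit Free Formula}

For a single automorphism, the first equality below is the formula of \cite{AGB,GV}.

\begin{proposition}\label{LF}
For every $U\in\B(G)$ and $n\geq1$,
$$H^+(K,U)=\E(U(1)\mid U(\leq0))=\frac1n\,\E(U[1,n]\mid U(\leq0))\,.$$
\end{proposition}
\begin{proof}
By Lemma \ref{rules}(1,3),
$$\E(U[1,n]\mid U(0))=\sum_{j=0}^{n-1}\E(U(1)\mid U[-j,0])\,.$$
The summands tend to $\E(U(1)\mid U(\leq0))$, by Lemma \ref{index}(5) and dominated convergence. This gives the first equality. The same expansion of $\E(U[1,n]\mid U(\leq0))$ consists of $n$ terms equal to $\E(U(1)\mid U(\leq0))$.
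\end{proof}

The next lemma says that conditioning on the whole past costs only a sublinear error.

\begin{lemma}\label{forget}
Let $U\in\B(G)$ and $\varepsilon_n=\E(U[1,n]\mid U(0))-nH^+(K,U)$, so that $\varepsilon_n=o(n)$. If $A$ is a cotrajectory with $U(\leq0)\leq A\leq U(0)$, and $B$ is a finite cotrajectory containing $U[1,n]$, then
$$\E(B\mid U(\leq0))\geq\E(B\mid A)-\varepsilon_n\,.$$
\end{lemma}
\begin{proof}
By Lemma \ref{rules}(1),
\begin{align*}
\E(U[1,n]\mid A)&=\E(B\mid A)+\E(U[1,n]\mid A\cap B)\,,\\
\E(U[1,n]\mid U(\leq0))&=\E(B\mid U(\leq0))+\E(U[1,n]\mid U(\leq0)\cap B)\,.
\end{align*}
The last term of the first line is at least the last term of the second. The left-hand sides differ by at most $\varepsilon_n$, by Lemma \ref{rules}(2) and Proposition \ref{LF}. Now subtract.
\end{proof}

\subsection{A factorization of the cotrajectory}

For $U\in\B(G)$ and $a\in\Z$, put
$$W_U(a)=K\cap U(\leq a)\,,\qquad N_U=\bigcup_{a\in\Z}W_U(a)\,.$$
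The compact groups $W_U(a)$ decrease as $a$ increases. By \eqref{conformula}, $K\cap\con^-=\bigcap_UN_U$.

\begin{lemma}\label{Pinsker}
For almost every $y$, all $V\leq U$ in $\B(G)$ and all integers $a\leq b$,
$$W_U(a)=(W_U(a)\cap N_V)\,W_U(b)\,.$$
\end{lemma}
\begin{proof}
There are countably many choices of $U$ and $V$, so fix them, and let $H=H^+(K,U)$. Apply Lemma \ref{forget} to $V$, with $A=V(0)\cap U(\leq0)$ and $B=U[1,n]$. Using also Lemma \ref{rules}(1) and Proposition \ref{LF}, we get
\begin{align*}
\E(U[1,n]\mid V(\leq0))&\geq\E(U[1,n]\mid V(0)\cap U(\leq0))-o(n)\\
&\geq\E(U[1,n]\mid U(\leq0))-\log[U:V]-o(n)=nH-o(n)\,.
\end{align*}
On the other hand, since $V(\leq0)\leq U(\leq0)$, Lemma \ref{rules}(1,3) gives
$$\E(U[1,n]\mid V(\leq0))=\sum_{j=0}^{n-1}\E\big(U(1)\mid U(\leq0)\cap V(\leq-j)\big)\,.$$
The summands do not decrease with $j$ and are at most $H$, so they tend to $H$.

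By monotone convergence, $\iota(W_U(0)\cap W_V(-j),U(1))$ therefore tends to $\iota(W_U(0),U(1))$ almost everywhere. These are logarithms of integers, so they are equal for large $j$. By Lemma \ref{index}(4),
$$W_U(0)=(W_U(0)\cap N_V)\,W_U(1)\,.$$
By \eqref{shift}, almost everywhere $W_U(a)=(W_U(a)\cap N_V)W_U(a+1)$ for every $a\in\Z$. The statement follows by induction on $b-a$.
\end{proof}

We now let $V$ shrink to the identity. The resulting proposition takes the place of the factorization of \cite{BW} for a single automorphism.

\begin{proposition}\label{factor}
For almost every $y$, every $U\in\B(G)$ and every $n\geq0$,
$$W_U(0)=(W_U(0)\cap\con^-)\,W_U(n)\,.$$
\end{proposition}
\begin{proof}
Fix $y$ as in Lemma \ref{Pinsker}, and a base $U=V_0\geq V_1\geq\dots$ of neighborhoods of $1$ in $\B(G)$. Given $x\in W_U(0)$, we construct elements $x_k$ and integers $a_k\leq0$, starting from $x_0=x$ and $a_0=0$, such that
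\begin{equation}\label{induction}
x_k\in\bigcap_{i\leq k}W_{V_i}(a_i)\qquad\text{and}\qquad x_{k+1}^{-1}x_k\in W_{V_k}(n)\,.
\end{equation}
Suppose that $x_k$ is given. Lemma \ref{Pinsker}, applied to $V_{k+1}\leq V_k$ and $a_k\leq n$, gives $x_k=x_{k+1}z$ with $x_{k+1}\in N_{V_{k+1}}$ and $z\in W_{V_k}(n)$. Choose $a_{k+1}\leq0$ with $x_{k+1}\in W_{V_{k+1}}(a_{k+1})$. For $i\leq k$ we have $W_{V_k}(n)\leq W_{V_i}(a_i)$, so $x_{k+1}=x_kz^{-1}$ lies in $W_{V_i}(a_i)$ as well. This completes the construction.

By \eqref{induction}, $x_l^{-1}x_k\in W_{V_k}(n)\leq V_k$ for all $l\geq k$. Hence $(x_k)$ converges to some $x_\infty$ in the compact group $W_U(0)$, and $x_\infty^{-1}x\in W_U(n)$. Finally, $x_\infty$ belongs to every $W_{V_i}(a_i)$, so $x_\infty\in\con^-$.
\end{proof}

\subsection{Proof of the multiplicative ergodic theorem}

We prove a statement for arbitrary invariant families, since we shall use it twice.

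\begin{theorem}\label{family}
For every invariant family $K$ and every $U\in\B(G)$:
\begin{enumerate}[\rm (1)]
\item $H^+(K^u,U)=H^+(K,U)$;
\item $\lambda^+(K^u)=\lambda^+(K)$;
\item $\lambda^-(K^u)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $W_U(n)\leq U(n)$, Proposition \ref{factor} and Lemma \ref{index}(4) give
\begin{equation}\label{sameindex}
\E_{K^u}(U(n)\mid U(\leq0))=\E_K(U(n)\mid U(\leq0))\qquad(n\geq1)\,.
\end{equation}

\smallskip\noindent
(1) Take $n=1$ in \eqref{sameindex} and use Proposition \ref{LF}.

\smallskip\noindent
(2) Put $m_n=\E_K(U(n)\mid U(0))$, so that $m_n/n\to\lambda^+(K)$. By \eqref{sameindex}, and by Lemma \ref{forget} with $A=U(0)$ and $B=U(n)$,
$$m_n\geq\E_{K^u}(U(n)\mid U(0))\geq\E_K(U(n)\mid U(\leq0))\geq m_n-o(n)\,.$$

\smallskip\noindent
(3) Fix $n\geq1$. Finitely many cosets of $U(0)$ meet $K^u\cap U(n)$. As $U(0)$ and $U(n)$ are open, each of them meets $K\cap\con^-\cap U(n)$, and so it meets $K\cap U(-t)\cap U(n)$ for all large $t$. Thus
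$$\iota(K^u\cap U(n),U(0))\leq\liminf_{t\to\infty}\ \iota(K\cap U(-t)\cap U(n),U(0))\,.$$
By Lemma \ref{rules},
\begin{align*}
\E_K(U(0)\mid U(-t)\cap U(n))&=\E_K(U(0)\cap U(n)\mid U(-t))-\E_K(U(n)\mid U(-t))\\
&\leq m_t+m_n-m_{t+n}\,.
\end{align*}
The average of $m_{t+n}-m_t$ over $t=0,n,\dots,(k-1)n$ is $m_{kn}/k$, which tends to $n\lambda^+(K)$. Hence $\limsup_t(m_{t+n}-m_t)\geq n\lambda^+(K)$. Fatou's lemma now gives
$$\E_{K^u}(U(0)\mid U(n))\leq m_n-n\lambda^+(K)\,,$$
and the right-hand side is $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MET}]
By Theorem \ref{family} with $K=G$, we have $\lambda^+(L)=\lambda(\phi)$ and $\lambda^-(L)=0$. Kingman's theorem for the family $L$ gives (1) and (2).

Since $\phi_y^n$ maps $L_y\cap U_y(n)$ onto $L_{T^ny}\cap U$, the factor in (3) is $\vol(L_y\cap U)/\vol(L_y\cap U_y(n))$. So (3) follows from (1), (2) and \eqref{jac}.

The set in (4) is the union of $e^{\iota(L\cap U,U(n))}$ left cosets of $U\cap U(n)$, while $U$ is the union of $e^{\iota(U,U(n))}$ such cosets. Both numbers are $e^{n\lambda(\phi)+o(n)}$, which proves (4).

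Local ellipticity follows from \eqref{conformula} and Lemma \ref{elliptic}. Suppose that $\lambda(\phi)>0$. Then $L_y\cap U$ is infinite by (1), so $L_y$ is not discrete. If $L_y$ were compact on a set of positive measure, it would be so almost everywhere, by ergodicity. Then
$$\iota(L_y\cap U,U_y(n))\leq\iota(L_y,U_y(n))=\iota(L_{T^ny},U)$$
would be bounded along a subsequence, by Poincar\'e recurrence. This contradicts (1).
\end{proof}

\section{Topological entropy vs exponent}\label{vs}

\subsection{The entropy formula}

The formula of Theorem \ref{Pesin} holds for each compact open subgroup separately.

\begin{proposition}\label{eachU}
We have $\lambda^+(\nub)=\lambda^-(\nub)=0$. Moreover, for every $U\in\B(G)$,
$$H_{top}(\phi,U)=\lambda(\phi)+H^+(\nub,U)\,.$$
\end{proposition}
\begin{proof}
Apply Theorem \ref{family} to the inverse cocycle and the family $L$. Since $\nub=L^s$, we obtain
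$$H^-(\nub,U)=H^-(L,U)\,,\qquad\lambda^-(\nub)=\lambda^-(L)=0\,,\qquad\lambda^+(\nub)=0\,.$$
By Lemma \ref{balance}, first for $\nub$ and then for $L$,
$$H^+(\nub,U)=H^-(\nub,U)=H^-(L,U)=H^+(L,U)-\lambda(\phi)\,.$$
Finally, $H^+(L,U)=H_{top}(\phi,U)$ by Theorem \ref{family}(1).
\end{proof}

\subsection{The cases of equality}

Entropy detects whether a subfamily contains the contraction group.

\begin{lemma}\label{detect}
Let $C\leq K$ be invariant families. Then $H^+(C,U)=H^+(K,U)$ for all $U\in\B(G)$ if and only if $K^u\leq C$ almost everywhere.
\end{lemma}
\begin{proof}
If $K^u\leq C$, use Theorem \ref{family}(1) and monotonicity. Conversely, assume that the entropies agree. By Proposition \ref{LF}, Lemma \ref{index}(2,4) and \eqref{shift}, almost everywhere
$$K\cap U(\leq a)=(C\cap U(\leq a))(K\cap U(\leq a+1))$$
for all $a\in\Z$ and $U\in\B(G)$. Iterating, we get $K\cap U(\leq a)\subseteq CU$ for every $a\leq0$. By \eqref{conformula}, $K\cap\con^-\subseteq\bigcap_UCU=C$.
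\end{proof}

\begin{proof}[Proof of Theorem \ref{Pesin}]
The formula is obtained by taking the supremum over $U$ in Proposition \ref{eachU}.

\smallskip\noindent
(1) This is Lemma \ref{detect} with $K=G$ and $C=\{1\}$.

\smallskip\noindent
(2) Since $\lambda(\phi)$ is finite, $h_{top}(\phi)=\lambda(\phi)$ if and only if $H^+(\nub,U)=0$ for all $U$. We saw that $H^+(\nub,U)=H^-(L,U)$. By Lemma \ref{detect} for the inverse cocycle, the latter vanishes for all $U$ exactly when $L^s=\nub$ is trivial.

\smallskip\noindent
(3) By Proposition \ref{eachU}, $\lambda(\phi)=0$ if and only if $H^+(\nub,U)=H^+(G,U)$ for all $U$. By Lemma \ref{detect}, this means that $L\leq\nub$.
\end{proof}

\section{Random walks}\label{rw}

\subsection{Past and future}\label{walks}

Let $\Gamma$ act continuously on $G$ and let $\mu$ be admissible. Take $Y=\Gamma^\Z$ with the product measure $\mu^{\otimes\Z}$, let $(Ty)_n=y_{n+1}$, and let $\phi_y$ be the automorphism given by $y_0$. The right random walk is $X_0=1$, $X_n=y_{-1}\cdots y_{-n}$. Thus
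$$U_y(-n)=X_nU\,,\qquad\con^-_y=\{x\in G:X_n^{-1}x\to1\}\,.$$
The functions $\iota(X_nU,U)$ are subadditive over $T^{-1}$ and have mean $\E_G(U(n)\mid U(0))$. So $\frac1n\iota(X_nU,U)\to\lambda(\mu)$ almost surely.

We call $(y_n)_{n<0}$ the \emph{past} and $(y_n)_{n\geq0}$ the \emph{future}. The groups $L_y$ and $U_y(\leq0)$ depend only on the past, while $\con^+_y$ and $U_y(\geq0)$ depend only on the future.

\begin{lemma}\label{sandwich}
Let $A$ be an invariant family depending only on the past, and $B$ a measurable family of closed subgroups depending only on the future. If $A_y\leq B_y$ almost everywhere, then there is a closed $\Gamma$-invariant subgroup $R$ of $G$ with $A_y\leq R\leq B_y$ almost everywhere.
\end{lemma}
\begin{proof}
Let $\nu$ be the law of $A_y$ in the Chabauty space of $G$, which is compact and metrizable. Let $R$ be the closed subgroup generated by the members of $\supp\,\nu$. Then $A_y\leq R$ almost everywhere.

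The past and the future are independent. So, for almost every future, the set of closed subgroups of $B_y$ has full $\nu$-measure. This set is closed, hence it contains $\supp\,\nu$. Thus $R\leq B_y$.

Since $A_{Ty}=y_0A_y$ and $y_0$ is independent of $A_y$, for $\mu$-almost every $\gamma$ we have $\gamma(\supp\,\nu)\subseteq\supp\,\nu$, and so $\gamma R\leq R$. The elements $\gamma$ with $\gamma R\leq R$ form a closed subsemigroup of $\Gamma$ containing $\supp\,\mu$. This subsemigroup is $\Gamma$, so $R$ is invariant.
\end{proof}

\begin{proposition}\label{zero}
If $\lambda(\mu)=0$, then $G$ has a closed $\Gamma$-invariant locally elliptic subgroup which contains $\con^-_y$ for almost every $y$.
\end{proposition}
\begin{proof}
By Theorem \ref{Pesin}(3), $L_y=\nub_y\leq\overline{\con^+_y}$. Lemma \ref{sandwich} gives a closed $\Gamma$-invariant subgroup $R$ with $L_y\leq R\leq\overline{\con^+_y}$. The last group is locally elliptic, by Theorem \ref{MET} for the inverse cocycle, and hence so is $R$.
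\end{proof}

\begin{proof}[Proof of Theorem \ref{Furst}]
By Theorem \ref{Pesin} and ergodicity, (1) implies (2), and (2) is equivalent to (3). Proposition \ref{zero} shows that (3) implies (1).

If (3) holds, then by \eqref{conformula} there is $a\leq0$ such that $U(\leq a)\neq\{1\}$ with positive probability. By \eqref{shift} the same is true of $U(\leq0)=\bigcap_{n\geq0}X_nU$, which is (4).

Finally, suppose that (2) fails. Then $U(\leq0)=U(\leq1)$ almost everywhere, by Proposition \ref{LF}. By \eqref{shift}, all the groups $U(\leq a)$ coincide. So $U(\leq0)$ is an invariant family, and it is contained in $U(\geq0)$. By Lemma \ref{sandwich}, it lies in a compact $\Gamma$-invariant subgroup, which is trivial by hypothesis. Hence (4) fails.
\end{proof}

\subsection{Groups with property (T)}

Suppose that $\Gamma$ preserves the Haar measure of $G$, and let $\pi$ be the resulting unitary representation of $\Gamma$ on $L^2(G)$. The next two lemmas adapt standard arguments.

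\begin{lemma}\label{invariantvector}
If $\pi$ has a non-zero invariant vector, then $\Gamma$ preserves a compact open subgroup of $G$.
\end{lemma}
\begin{proof}
Let $f\neq0$ be invariant. The function $F(x)=\int_G|f(x^{-1}z)|\,|f(z)|\,dz$ is continuous, $\Gamma$-invariant and vanishes at infinity, and $F(1)>0$. So $\Omega=\{x:F(x)\geq F(1)/2\}$ is a compact $\Gamma$-invariant neighborhood of $1$. Take $U\in\B(G)$ contained in $\Omega$. Then $[\gamma U:\gamma U\cap U]$ is at most the number of cosets of $U$ that meet $\Omega$, for every $\gamma\in\Gamma$.

The theorem of Bergman and Lenstra \cite{BL} states that, when these indices are bounded, some $\Gamma$-invariant subgroup is commensurable with $U$. The closure of that subgroup is compact, open and $\Gamma$-invariant.
\end{proof}

\begin{lemma}\label{gap}
If $\pi$ does not have almost invariant vectors, then $\lambda(\mu)>0$ for every absolutely continuous admissible $\mu$.
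\end{lemma}
\begin{proof}
Let $P=\frac12(I+\pi(\mu))$. We first show that $\|P\|<1$. Otherwise there are unit vectors $v_k$ with $\|Pv_k\|\to1$, and the parallelogram law gives $\int\|\pi(\gamma)v_k-v_k\|^2d\mu(\gamma)\to0$. After passing to a subsequence, the Borel subgroup
$$\Gamma_0=\{\gamma\in\Gamma:\pi(\gamma)v_k-v_k\to0\}$$
has full $\mu$-measure. It then has positive Haar measure, so it is open and closed. It contains $\supp\,\mu$, and hence $\Gamma_0=\Gamma$.

Given $\varepsilon>0$, the closed sets $\{\gamma:\|\pi(\gamma)v_k-v_k\|\leq\varepsilon\text{ for all }k\geq j\}$, for $j\geq1$, therefore cover $\Gamma$. By Baire's theorem one of them has non-empty interior, so finitely many of its translates cover any given compact set. On that compact set, $\|\pi(\gamma)v_k-v_k\|\leq2\varepsilon$ for all large $k$. Thus the $v_k$ are almost invariant, a contradiction.

Choose $\rho$ with $\|P\|<\rho<1$. Let $U\in\B(G)$, and let $v$ be the unit vector proportional to the indicator function of $U$. Then $\langle\pi(\gamma)v,v\rangle=e^{-\iota(\gamma U,U)}$. Put $m_k=\int\iota(X_kU,U)\,dm$. By Jensen's inequality,
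$$\rho^n\geq\langle P^nv,v\rangle=2^{-n}\sum_{k=0}^n\binom nk\int e^{-\iota(X_kU,U)}\,dm\geq\exp\Big(-2^{-n}\sum_{k=0}^n\binom nkm_k\Big)\,.$$
Since $m_k/k\to\lambda(\mu)$, the right-hand side is $e^{-n\lambda(\mu)/2+o(n)}$. Hence $\lambda(\mu)\geq-2\log\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kazhdan}]
A group with property (T) has no non-trivial continuous homomorphism to the positive reals, so $\Gamma$ preserves the Haar measure of $G$. By Lemma \ref{invariantvector}, $\pi$ has no non-zero invariant vector. By property (T), it does not have almost invariant vectors. So $\lambda(\mu)>0$ by Lemma \ref{gap}, and the last assertion follows from Theorem \ref{MET}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simpleT}]
A compact topologically simple \tdlc group is finite. So $G$ is not compact and has no compact open normal subgroup. Theorem \ref{Kazhdan} therefore applies to the conjugation action, and $h_{top}(\mu)\geq\lambda(\mu)>0$ by Theorem \ref{Pesin}. An absolutely continuous admissible measure exists: take the normalized Haar measure on a compact open symmetric generating set.

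For almost every $y$, the group $L_y$ is neither compact nor discrete. It is a proper subgroup because it is locally elliptic, whereas $G$ is compactly generated and not compact.
\end{proof}

By Theorem \ref{Furst}, the analogue of Furstenberg's theorem for the whole class $\mathcal S$ is now equivalent to a positive answer to the following question, which involves no growth rate.

\begin{question}
Let $G\in\mathcal S$ and $U\in\B(G)$, and consider an admissible random walk on $G$. Is the pointwise stabilizer of its trajectory in $G/U$ non-trivial with positive probability?
\end{question}

\end{document}
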